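\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{{\rm \,d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A necessary and sufficient condition for hexagonal structures in 2D Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandolese discovered that, under suitable assumptions on the datum and its derivatives, the variation $u(x,t)-u_0(x)$ of a planar viscous flow has a far field of size $|x|^{-3}$, with a radial modulus and with components vanishing along the six directions of a regular hexagon. We determine exactly the finite energy data for which this asymptotic profile holds: the difference between $u_0(x)$ and its mean on the unit disc centered at $x$ must be $o(|x|^{-3})$. Nothing else is required, and the condition is necessary even for the profile to hold at a single time. After averaging, the profile is present in every Leray solution. We also prove that, for generic data in the sense of Baire, its amplitude vanishes at no positive time.
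\end{abstract}

\section{Introduction}

This paper is about the behavior as $|x|\to\infty$ of the solutions of
\begin{equation}
\left\{
\begin{aligned}
&\partial_t u+\nabla\cdot(u\otimes u)=\Delta u-\nabla p,\\
&\nabla\cdot u=0,\\
&u(x,0)=u_0(x),
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0.
\tag{NS}
\end{equation}
Our only standing assumption is that $u_0$ lies in $L^2_\sigma=L^2_\sigma(\R^2)$, that is, $u_0$ is square integrable and divergence-free. We always denote by $u$ the corresponding Leray solution. We use the following classical facts (see \cite{Tem,Kat84}). This solution is unique, it belongs to $C([0,\infty),L^2_\sigma)\cap L^2((0,\infty),\dot H^1)$, hence to $L^4(\R^2\times(0,\infty))$, it is smooth for $t>0$, and $\|u(t)\|_2\le\|u_0\|_2$. If $\P$ is the Leray projector, then
\begin{equation}
\label{NSI}
u(t)=e^{t\Delta}u_0+N(t),\qquad
N(t):=-\int_0^t e^{(t-s)\Delta}\P\nabla\cdot(u\otimes u)(s)\dd s.
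\end{equation}
Finally, $\|u(t)\|_2\to0$ as $t\to\infty$, by a theorem of Kato and Masuda \cite{Kat84,Mas84}.

In \cite{Bra}, Brandolese gave two different sets of conditions on $u_0$ under which $|x|^3|u(x,t)-u_0(x)|$ has a limit $L(t)$ as $|x|\to\infty$. When $L(t)\ne0$, he showed that each component of $u(t)-u_0$ decays faster than $|x|^{-3}$ in exactly six equally spaced directions. Our aim is to find the precise range of validity of this phenomenon. Informally, we prove the following.

\begin{itemize}
\item[i)] The hexagonal profile holds \emph{if and only if} $u_0$ has the mean value property on unit discs up to an error $o(|x|^{-3})$. If the profile holds at one positive time, then it holds at all times. The isotropy of the modulus at all times is enough to force it. See Theorem~\ref{th:main}.
\item[ii)] With no condition at all on $u_0\in L^2_\sigma$, the profile describes the averages of $u(t)-u_0$ over regions of size comparable to $|x|$. See Theorem~\ref{th:aver}.
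\item[iii)] For a residual set of data, $L(t)\neq0$ for \emph{every} $t>0$, so that the hexagon never disappears. See Theorem~\ref{th:gen}.
\end{itemize}

\section{Statement of the main results}

We identify $\R^2$ with $\C$, writing $x=x_1+ix_2$ and $u=u_1+iu_2$. Following \cite{Bra}, we set
\begin{equation}
\label{def:z}
z(t)=\int_0^t\!\!\int (u_1+iu_2)^2\dd y\dd s,\qquad L(t)=\frac{|z(t)|}{\pi},
\end{equation}
and, with $E(x)=\frac1{2\pi}\log|x|$,
\[
H(x,t)=\sum_{h,k=1}^2\partial_h\partial_kE(x)\int_0^t\!\!\int u_hu_k\dd y\dd s
=-\frac1{2\pi}\operatorname{Re}\frac{z(t)}{x^2}.
\]
Thus $H(\cdot,t)$ is harmonic away from the origin, and
\begin{equation}
\label{nabH}
\nabla H(R\zeta,t)=\frac{\overline{z(t)}\,\zeta^3}{\pi R^3},\qquad
|\nabla H(R\zeta,t)|=\frac{L(t)}{R^3}\qquad(R>0,\ |\zeta|=1).
\end{equation}
We write $B(x,r)$ for open discs, $B_r=B(0,r)$, and $\mu=\frac1\pi\mathbf 1_{B_1}$, so that $\mu*f(x)$ is the mean of $f$ on $B(x,1)$. Limits as $|x|\to\infty$ are taken outside a null set. It is convenient to put
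\[
[f]=\lim_{R\to\infty}\ \esssup_{|x|\ge R}|x|^3|f(x)|\in[0,\infty].
\]
So $[f]<\infty$ means $f=O(|x|^{-3})$, and $[f]=0$ means $f=o(|x|^{-3})$.

\begin{theorem}
\label{th:main}
For $u_0\in L^2_\sigma(\R^2)$, the following properties are equivalent.
\begin{itemize}
\item[(a)] The datum satisfies
\begin{equation}
\label{M}
u_0(x)-\frac1\pi\int_{B(x,1)}u_0(y)\dd y=o(|x|^{-3})\qquad\text{as }|x|\to\infty.
\tag{M}
\end{equation}
\item[(b)] For some $t>0$,
\begin{equation}
\label{prof}
u(x,t)=u_0(x)+\nabla H(x,t)+o(|x|^{-3})\qquad\text{as }|x|\to\infty.
\end{equation}
\item[(c)] For every $T>0$, \eqref{prof} holds uniformly in $t\in(0,T]$.
\item[(d)] For every $t>0$, $\displaystyle\lim_{|x|\to\infty}|x|^3|u(x,t)-u_0(x)|=L(t)$.
\end{itemize}
If $u_0$ is continuous outside a compact set, they are also equivalent to:
\begin{itemize}
\item[(e)] For every $t>0$, $|x|^3|u(x,t)-u_0(x)|$ has a finite limit as $|x|\to\infty$.
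\end{itemize}
\end{theorem}

Property (d) is the conclusion of \cite[Theorem 2.1]{Bra}. It is obtained there for $u_0\in L^2_\sigma\cap L^p$, $p>4$, such that
\begin{equation}
\label{old}
u_0=o\bigl(|x|^{-1}(\log|x|)^{-1/2}\bigr),\quad
\nabla u_0=o\bigl(|x|^{-2}(\log|x|)^{-1/2}\bigr),\quad
\Delta u_0=o(|x|^{-3}).
\end{equation}
The last of these conditions implies \eqref{M} by itself, see \eqref{kappa} below. Therefore the first two, as well as the $L^p$ condition, can be deleted. In \cite[Theorem 2.2]{Bra} the assumptions are $u_0=o(|x|^{-3})$ and $u_0\in L^2_\sigma\cap L^p$ with $p>2$. Here again the decay implies \eqref{M} and the $L^p$ condition is superfluous. By Proposition~\ref{prop:lin}, a square integrable field satisfies \eqref{M} exactly when it is the sum of a field that is $o(|x|^{-3})$ and of an $H^2$ field whose Laplacian is $o(|x|^{-3})$. Condition \eqref{M} is preserved by the flow, because of \eqref{prof} and the harmonicity of $\nabla H$. Examples~\ref{ex:1}--\ref{ex:3} show that one cannot replace $o$ by $O$ in \eqref{M}, nor ``every $t$'' by ``some $t$'' in (d), nor drop the continuity in (e).

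The equivalence of (a), (b) and (c) comes from the next theorem, which says that the size of the error in \eqref{prof} is entirely determined by the heat equation.

\begin{theorem}
\label{th:error}
Let $u_0\in L^2_\sigma(\R^2)$. Suppose that, for some $t_0>0$, one of the quantities
\[
[u_0-\mu*u_0],\qquad [e^{t_0\Delta}u_0-u_0],\qquad [u(t_0)-u_0]
\]
is finite. Then all three are finite, for all $t_0>0$, and for every $T>0$
\begin{equation}
\label{BV}
u(x,t)=e^{t\Delta}u_0(x)+\nabla H(x,t)+o(|x|^{-3})\qquad\text{uniformly in }t\in(0,T].
\end{equation}
Consequently, for every $u_0\in L^2_\sigma(\R^2)$ and every $t>0$, one has in $[0,\infty]$
\begin{equation}
\label{ident}
\bigl[u(t)-u_0-\nabla H(\cdot,t)\bigr]=\bigl[e^{t\Delta}u_0-u_0\bigr].
\end{equation}
\end{theorem}

The geometric consequences of \eqref{prof} are read off from \eqref{nabH}, as in \cite{Bra}. To speak of limits along rays, we choose a representative of $u_0$ for which the decay assumptions hold with no exceptional null set.

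\begin{corollary}
\label{cor:hex}
Let $u_0\in L^2_\sigma(\R^2)$ satisfy \eqref{M}, let $\mathbf e$ be a unit vector, and let $t>0$ be such that $L(t)\ne0$. For every $\zeta\in\mathbb S^1$ the limit
\[
\lim_{R\to\infty}R^3\bigl(u(R\zeta,t)-u_0(R\zeta)\bigr)\cdot\mathbf e
\]
exists. It is zero if and only if $\zeta$ is a vertex of the regular hexagon\footnote{Our $H$ has the opposite sign to the one printed in the arXiv version of \cite{Bra}, and for $\mathbf e=1,i$ our value of $\zeta^6$ is the conjugate of the one printed in Example 2.4 there. This does not affect the statements of the theorems of \cite{Bra}.}
\[
\mathcal H(t)=\bigl\{\zeta\in\C\colon \zeta^6=-\mathbf e^2\,z(t)/\overline{z(t)}\bigr\}.
\]
If $u_0=o(|x|^{-3})$, the same holds with $u$ in place of $u-u_0$, and $|x|^3|u(x,t)|\to L(t)$.
\end{corollary}

When \eqref{M} fails, the profile can still be recovered by averaging.

\begin{theorem}
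\label{th:aver}
Let $u_0\in L^2_\sigma(\R^2)$, $\phi\in C_c^\infty(B_1)$ and $T>0$. Then, uniformly in $\zeta\in\mathbb S^1$ and $t\in(0,T]$,
\[
\lim_{R\to\infty}R^3\int\bigl(u(t)-u_0\bigr)\bigl(R(\zeta+y)\bigr)\,\phi(y)\dd y=\int\nabla H(\zeta+y,t)\,\phi(y)\dd y.
\]
If $\phi$ is radial and $\int\phi=1$, the right-hand side equals $\overline{z(t)}\zeta^3/\pi$.
\end{theorem}

Our last theorem concerns the assumption $L(t)\ne0$.

\begin{theorem}
\label{th:gen}
Let $X$ be a Banach or Fr\'echet space, continuously and densely embedded in $L^2_\sigma(\R^2)$. The data $u_0\in X$ such that $L(t)>0$ for all $t>0$ form a dense $G_\delta$ subset of $X$.
\end{theorem}

For instance, let $X$ be the space of divergence-free Schwartz fields. Then, for generic $u_0\in X$ and for all $t>0$, the velocity $u(\cdot,t)$ has no zero outside a compact set. This gives a topological meaning to the assertion in \cite{Bra} that generic flows are nowhere at rest in the far field. In that paper $L(t)\neq0$ is established for small $t$, for non-symmetric data. Topalov \cite[Proposition 1.1]{Top} proved, for an open dense set of data in weighted Sobolev spaces, that the asymptotic coefficients are nonzero at all but finitely many times of an interval of existence. Exceptional times do occur for some flows \cite{Bra09}. By Theorem~\ref{th:gen}, in the plane they can all be removed by an arbitrarily small perturbation of the datum.

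Formula \eqref{BV} is due to Brandolese and Vigneron \cite{BraV07}, for data with enough pointwise decay, and the role of the integrals $\int u_hu_k$ goes back to Dobrokhotov and Shafarevich \cite{DobS94}. Expansions of higher order are known for rapidly decaying velocities \cite{KukR11,CQX}, for localized vorticities \cite{BraVor}, and for regular data in weighted or asymptotic Sobolev spaces \cite{McOT,Top}. These works give sufficient conditions for an expansion, most of them in any dimension. We deal only with the leading term and with planar flows of finite energy. In this setting we are not aware of an earlier characterization of the admissible data.

Our method differs from that of \cite{Bra}, where the decay of the datum is propagated by a fixed point argument in weighted spaces. For the converse implications there is no known decay to propagate. We read the assumption $u(1)-u_0=O(|x|^{-3})$ as saying that the flow is almost time-periodic in the far field. This leads to an integral equation for $u$ in which the term $e^{t\Delta}u_0$ no longer appears. Its kernel is the time-periodization of the kernel in \eqref{NSI}, in the spirit of the time-periodic Stokes fundamental solution of Kyed and Eiter \cite{Kye,EitK}. The equation is critical with respect to the energy, and the decay of $u$ follows from the smallness of the energy near infinity. To pass from the modulus in (d) to the vector profile, we take limits along sequences of points going to infinity and use the rigidity of entire solutions of the eikonal equation.

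\section{The kernel of $e^{t\Delta}\P{\rm div}$}

Let $g_t(x)=(4\pi t)^{-1}e^{-|x|^2/(4t)}$. The kernel $F(x,t)$ of $e^{t\Delta}\P\nabla\cdot$ has components
\[
F_{j;h,k}(x,t)=\partial_hg_t(x)\,\delta_{j,k}+\int_t^\infty\partial_j\partial_h\partial_kg_s(x)\dd s,
\]
see \cite[Section 3]{Bra}. It is odd in $x$, and this formula gives, for $m\ge0$ and $R>0$,
\begin{gather}
\label{Fbound}
|\nabla^mF(x,t)|\le C_m(|x|+\sqrt t)^{-3-m},\qquad \int\nabla^mF(x,t)\dd x=0,\\
\label{Fscal}
R^3F(x,t)=F(x/R,t/R^2).
\end{gather}
In particular $\|F(t)\|_1\le Ct^{-1/2}$. Since $\int_0^\infty\nabla^3g_s\dd s=-\nabla^3E$ away from the origin,
\begin{equation}
\label{Flim}
F(\cdot,t)\to-\nabla^3E\quad\text{as $t\to0$, uniformly on compact subsets of $\R^2\setminus\{0\}$}.
\end{equation}
Moreover $|\widehat F(\xi,t)|\le C|\xi|$, so that for any Schwartz function $\phi$,
\begin{equation}
\label{Ftest}
\sup_{t>0}\|F(t)*\phi\|_\infty\le C\bigl\||\xi|\widehat\phi\bigr\|_1.
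\end{equation}
Throughout, we write $w=u\otimes u$. Then $\|w(s)\|_1\le\|u_0\|_2^2$ and
\[
N(t)=-\int_0^tF(t-s)*w(s)\dd s,\qquad \nabla H(x,t)=\nabla^3E(x):\int_0^t\!\!\int w\dd y\dd s.
\]
We fix a function $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/8}$. Constants denoted by $C$ may depend on $u_0$.

\section{A result on pointwise decay}

The following proposition is the main technical step. Neither of its two alternative assumptions involves a pointwise bound on $u_0$ itself.

\begin{proposition}
\label{prop:dec}
Let $u_0\in L^2_\sigma(\R^2)$ be such that
\begin{equation}
\label{hyp}
[u_0-e^{\Delta}u_0]<\infty\qquad\text{or}\qquad[u_0-u(1)]<\infty.
\end{equation}
Then $u=a+b$ on $\R^2\times(0,1]$, where, as $|x|\to\infty$,
\begin{equation}
\label{dec-a}
\sup_{0<t\le1}|a(x,t)|=O(|x|^{-5/2}),
\end{equation}
and the rescaled fields $b_{x,t}(y)=|x|\,b(x+|x|y,t)$ satisfy
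\begin{equation}
\label{dec-b}
\sup_{0<t\le1}\|b_{x,t}\|_{C^{1,1/8}(\overline B_{1/4})}\to0.
\end{equation}
\end{proposition}

We defer the proof to Section~\ref{sec:pro}.

\section{Asymptotics of the nonlinear term}

The H\"older control of the gradient in \eqref{dec-b} allows us to estimate the nonlinear term without any logarithmic loss.

\begin{lemma}
\label{lem:N}
If $u_0\in L^2_\sigma$ satisfies \eqref{hyp}, then $\sup_{0<t\le1}|N(x,t)-\nabla H(x,t)|=o(|x|^{-3})$.
\end{lemma}

\begin{proof}
Let $x=R\zeta$ with $|\zeta|=1$ and $R$ large, and let $\chi_x(y)=\chi((y-x)/R)$. The decomposition
\[
w=\chi_x\,(w-b\otimes b)+\chi_x\,b\otimes b+(1-\chi_x)\,w
\]
splits $N(x,t)$ into three terms $N_1+N_2+N_3$.

On the support of $\chi_x$ we have $|a|\le CR^{-5/2}$ and $|b|\le CR^{-1}$, hence $|w-b\otimes b|\le CR^{-7/2}$. As $\int_0^1\|F(\tau)\|_1\dd\tau<\infty$, we get $|N_1|\le CR^{-7/2}$.

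The entries of $\P$ are combinations of the identity and of second order Riesz transforms. Thus $\|\P h\|_\infty\le C\|h\|_{C^{0,1/8}}$ for $h$ supported in $B_1$. The heat semigroup is a contraction on $L^\infty$, so rescaling and \eqref{dec-b} give
\[
|N_2|\le R^{-3}\sup_{0<s\le1}\bigl\|\P\nabla\cdot(\chi\, b_{x,s}\otimes b_{x,s})\bigr\|_\infty=o(R^{-3}).
\]

Finally, by \eqref{Fscal},
\[
R^3\bigl(N_3-\nabla H(x,t)\bigr)
=-\int_0^t\!\!\int\Bigl\{(1-\chi_x(y))F\Bigl(\zeta-\frac yR,\frac{t-s}{R^2}\Bigr)+\nabla^3E(\zeta)\Bigr\}:w(y,s)\dd y\dd s.
\]
The expression in braces is uniformly bounded, because $|\zeta-y/R|\ge1/8$ wherever $\chi_x(y)\neq1$. By \eqref{Flim}, it tends to $0$ as $R\to\infty$, uniformly in $\zeta$, $s$, $t$ and in $y$ in any bounded set. Since $w\in L^1(\R^2\times(0,1))$, the integral tends to $0$, uniformly in $\zeta$ and $t$.
\end{proof}

\section{Linear asymptotics and the mean value condition}

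We call a function $k$ \emph{rapidly decreasing} if $(1+|x|)^nk\in L^\infty$ for all $n$.

\begin{lemma}
\label{lem:conv}
Let $f\in L^2(\R^2)$ with $[f]<\infty$. Let $(k_\iota)$ be a family in $L^1\cap L^2$ such that $\|k_\iota\|_1\le A$ and $\sup_\iota\|k_\iota\|_{L^2(|y|\ge\rho)}=o(\rho^{-3})$ as $\rho\to\infty$. Then
\[
\bigl[\sup\nolimits_\iota|k_\iota*f|\bigr]\le A\,[f].
\]
This applies to a single rapidly decreasing kernel, and to $(g_t)_{0<t\le T}$ with $A=1$.
\end{lemma}

\begin{proof}
For $0<\delta<1$, splitting the convolution at $|y|=\delta|x|$ gives
\[
|k_\iota*f(x)|\le A\esssup_{|y|\ge(1-\delta)|x|}|f(y)|+\|f\|_2\|k_\iota\|_{L^2(|y|\ge\delta|x|)}.
\]
Multiply by $|x|^3$, let $|x|\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proposition}
\label{prop:lin}
Let $u_0\in L^2(\R^2)$ and $t_0>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $u_0-\mu*u_0=o(|x|^{-3})$;
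\item[(ii)] $u_0-e^{t_0\Delta}u_0=o(|x|^{-3})$;
\item[(iii)] $u_0=a_0+b_0$, with $a_0\in L^2$, $b_0\in H^2$, $a_0=o(|x|^{-3})$ and $\Delta b_0=o(|x|^{-3})$;
\item[(iv)] $\sup_{0<t\le T}|e^{t\Delta}u_0-u_0|=o(|x|^{-3})$ for all $T>0$.
\end{itemize}
The same is true with $O$ in place of $o$ everywhere.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). The function $\widehat\mu(\xi)=1-|\xi|^2/8+\cdots$ is an entire function of $|\xi|^2$. It is real, smaller than $1$ for $\xi\ne0$, and tends to $0$ at infinity. All its derivatives belong to $L^2\cap L^\infty$, since $\mu$ is bounded and compactly supported. Hence
\[
m(\xi)=\frac{1-e^{-t_0|\xi|^2}}{1-\widehat\mu(\xi)}
\]
is smooth, and bounded together with all its derivatives. Now
\[
m=(1-e^{-t_0|\xi|^2})(1+\widehat\mu)+\widehat\mu^2m,
\]
and all derivatives of $\widehat\mu^2m$ are integrable. So $m=1+\widehat k$ with $k$ rapidly decreasing. With $f=u_0-\mu*u_0$, we have $u_0-e^{t_0\Delta}u_0=f+k*f$, and Lemma~\ref{lem:conv} applies.

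(ii)$\Rightarrow$(iii). Take $b_0=e^{t_0\Delta}u_0$ and $a_0=u_0-b_0$. Then $\Delta b_0=k*a_0$, where now $\widehat k=-|\xi|^2/(e^{t_0|\xi|^2}-1)$ is a Schwartz function.

(iii)$\Rightarrow$(iv). Apply Lemma~\ref{lem:conv} to
\[
e^{t\Delta}u_0-u_0=e^{t\Delta}a_0-a_0+\int_0^te^{s\Delta}\Delta b_0\dd s.
\]

(iv)$\Rightarrow$(ii) is obvious, and it remains to prove (iii)$\Rightarrow$(i). The function
\[
\kappa(x)=\frac1{2\pi}\Bigl(\frac{|x|^2-1}2-\log|x|\Bigr)\mathbf 1_{B_1}(x)
\]
satisfies $\kappa\ge0$, $\int\kappa=1/8$ and $\Delta\kappa=\mu-\delta_0$. Therefore
\begin{equation}
\label{kappa}
|b_0-\mu*b_0|(x)\le\tfrac18\esssup_{B(x,1)}|\Delta b_0|
\end{equation}
almost everywhere, while $[a_0-\mu*a_0]\le2[a_0]$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}, Theorem~\ref{th:error} and Theorem~\ref{th:aver}}

\begin{proof}[Proof of Theorem~\ref{th:error}]
The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ acts in the same way on $e^{t\Delta}u_0$, $N$ and $\nabla H$. So Lemma~\ref{lem:N} remains true when the time $1$ is replaced by any positive time, in both the assumption and the conclusion.

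If $[u(t_0)-u_0]<\infty$, that lemma gives $[N(t_0)]<\infty$, hence $[e^{t_0\Delta}u_0-u_0]<\infty$. In all three cases, the $O$ version of Proposition~\ref{prop:lin} then shows that $[u_0-\mu*u_0]$ and $[e^{T\Delta}u_0-u_0]$ are finite, for all $T>0$. Applying Lemma~\ref{lem:N} on $(0,T]$ we obtain \eqref{BV}, and so $[u(T)-u_0]<\infty$.

If one side of \eqref{ident} is finite, then \eqref{BV} holds and implies \eqref{ident}. Otherwise both sides are infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:aver}]
Write $u(t)-u_0=(e^{t\Delta}u_0-u_0)+N(t)$. By Plancherel's identity, the contribution of the first term is at most
\[
CT\int|\widehat u_0(\xi)|\,R\,\Psi(R\xi)\dd\xi,\qquad\text{where }\Psi=|\xi|^2|\widehat\phi|\in L^2.
\]
This tends to $0$, because $R\,\Psi(R\,\cdot)\to0$ weakly in $L^2$. By \eqref{Fscal}, the contribution of $N(t)$ is
\[
-\int_0^t\!\!\int\Bigl\{\int F\Bigl(\zeta+y-\frac{y'}R,\frac{t-s}{R^2}\Bigr)\phi(y)\dd y\Bigr\}:w(y',s)\dd y'\dd s.
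\]
The expression in braces is uniformly bounded, by \eqref{Ftest}. As $\zeta+y$ stays away from $0$ on the support of $\phi$, it converges to $-\int\nabla^3E(\zeta+y)\phi(y)\dd y$, uniformly in $\zeta$, $s$, $t$ and in $y'$ in any bounded set. We conclude using $w\in L^1(\R^2\times(0,T))$. The last assertion is the mean value property of $\nabla H$.
\end{proof}

For the implication (d)$\Rightarrow$(a) we need a classical fact about the eikonal equation. We write $y^\perp=(-y_2,y_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

\begin{lemma}
\label{lem:eik}
A divergence-free field $V\in C^1(\R^2,\R^2)$ of constant length is constant.
\end{lemma}

\begin{proof}
We may assume $V\neq0$. The Jacobian matrix of $W=V^\perp$ is symmetric, so $(W\cdot\nabla)W=\frac12\nabla|W|^2=0$. Thus $W$ is constant along its integral curves, which are entire straight lines. Two distinct such lines cannot meet, so they are all parallel. Hence $W=\pm W(0)$ at each point, and $W$ is constant by continuity.
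\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If (a) holds, then \eqref{BV} and Proposition~\ref{prop:lin}(iv) give (c). Clearly (c) implies (b), and (b) implies (a) by \eqref{ident} and Proposition~\ref{prop:lin}. Also (c) implies (d) by \eqref{nabH}, and (d) implies (e).

\smallskip
(d)$\Rightarrow$(a). Put $r_t=e^{t\Delta}u_0-u_0$. Theorem~\ref{th:error} applies, so for all $t>0$
\begin{equation}
\label{rt}
\lim_{|x|\to\infty}|x|^3|\nabla H(x,t)+r_t(x)|=L(t),\qquad\text{and hence}\qquad[r_t]\le2L(t)\le Ct.
\end{equation}
Let $|x_n|\to\infty$, and define
\[
q_n(y,s)=|x_n|^3\,\Delta e^{s\Delta}u_0(x_n+y),\qquad y\in\R^2,\ s>0.
\]
By the $O$ version of Proposition~\ref{prop:lin}, $\Delta e^{s\Delta}u_0=\Delta g_s*a_0+g_s*\Delta b_0$ with $[a_0]+[\Delta b_0]<\infty$. By Lemma~\ref{lem:conv}, each derivative of $q_n$ is bounded on compact subsets of $\R^2\times(0,\infty)$, uniformly in $n$. Along a subsequence, $x_n/|x_n|\to\zeta$ and $q_n\to q$ in $C^\infty_{\rm loc}$, where $q$ is a divergence-free solution of the heat equation. For $0<\sigma<t$,
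\begin{equation}
\label{qlim}
|x_n|^3(r_t-r_\sigma)(x_n+y)\to\int_\sigma^tq(y,s)\dd s.
\end{equation}
Note that $r_t-r_\sigma$ is continuous, so null sets play no role here. We claim that $q=0$.

Since $r_{s+\sigma}-r_s=e^{s\Delta}r_\sigma$, Lemma~\ref{lem:conv} and \eqref{rt} give $[r_{s+\sigma}-r_s]\le C\sigma$. By \eqref{qlim}, $|\int_s^{s+\sigma}q(y,s')\dd s'|\le C\sigma$, and letting $\sigma\to0$ we get $|q|\le C$ on $\R^2\times(0,\infty)$. Interior estimates for the heat equation then give $|\nabla q(y,s)|\le Cs^{-1/2}$. So, for each $t>0$,
\[
V_t(y)=\nabla H(\zeta,t)+\int_0^tq(y,s)\dd s
\]
is a divergence-free field of class $C^1$ on $\R^2$. From \eqref{rt} and \eqref{qlim},
\[
\biggl|\,\Bigl|\nabla H(\zeta,t)+\int_\sigma^tq(y,s)\dd s\Bigr|-L(t)\biggr|\le[r_\sigma]\le C\sigma.
\]
Hence $|V_t|\equiv L(t)$, and $V_t$ is constant by Lemma~\ref{lem:eik}. This holds for all $t$, so $q$ does not depend on $y$. As $q$ solves the heat equation, it is a constant vector. Then
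\[
t|q|=|V_t-\nabla H(\zeta,t)|\le2L(t)\le\frac2\pi\int_0^t\|u(s)\|_2^2\dd s.
\]
The right-hand side is $o(t)$ as $t\to\infty$, by the Kato--Masuda theorem. This proves the claim.

The sequence $(x_n)$ was arbitrary, so \eqref{qlim} shows that $[r_1-r_\sigma]=0$ for $0<\sigma<1$. Thus $[r_1]\le C\sigma$ for all such $\sigma$, that is, $[r_1]=0$. By Proposition~\ref{prop:lin}, this is (a).

\smallskip
(e)$\Rightarrow$(d), for $u_0$ continuous outside a compact set. Fix $t>0$ and $\zeta\in\mathbb S^1$. For large $R$, the fields
\[
W_R(y)=R^3\bigl(u(t)-u_0\bigr)\bigl(R(\zeta+y)\bigr)-\nabla H(\zeta+y,t)
\]
are continuous, divergence-free and uniformly bounded on $B_{3/4}$. So $W_R=\nabla^\perp\psi_R$, with $\psi_R\in C^1$ and $\psi_R(0)=0$. By Theorem~\ref{th:aver}, $W_R\to0$ in the sense of distributions, and Ascoli's theorem gives $\psi_R\to0$ uniformly on $\overline B_{1/2}$. Let $y_R$ minimize $\psi_R(y)+|y|^2$ on $\overline B_{1/2}$. Then $y_R\to0$, so $y_R$ is an interior point for large $R$, and $|W_R(y_R)|=2|y_R|\to0$. Evaluating the limit in (e) along the points $R(\zeta+y_R)$, we find that it equals $|\nabla H(\zeta,t)|=L(t)$.
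\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hex}]
The field $u(t)-\mu*u_0-\nabla H(\cdot,t)$ is continuous away from $0$. So, with our choice of representative, \eqref{prof} holds with no exceptional set. By \eqref{nabH}, the limit is $\frac1\pi\operatorname{Re}(\overline{\mathbf e}\,\overline{z}\,\zeta^3)$. It vanishes if and only if $(\overline{\mathbf e}\,\overline z\,\zeta^3)^2=-|z|^2$, that is, $\zeta\in\mathcal H(t)$. If $u_0=o(|x|^{-3})$, then $u_0$ is absorbed in the remainder of \eqref{prof}.
\end{proof}

We end this section with the examples announced after Theorem~\ref{th:main}. We write $z(t;u_0)$ when the datum varies. This function is continuous in $u_0\in L^2_\sigma$, see Lemma~\ref{lem:ana}.

\begin{example}
\label{ex:1}
Let $v\neq0$ be smooth, divergence-free and supported in $\{1<|x|<2\}$. For any $(\epsilon_n)\in\ell^2$, the datum $\sum_{n\ge1}\epsilon_n2^{-n}v(2^{-n}x)$ belongs to $L^2_\sigma$ and satisfies \eqref{M}. If $\epsilon_n=n^{-1/4}$ when $n$ is a power of $2$ and $\epsilon_n=0$ otherwise, it violates the first two conditions in \eqref{old}.

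On the other hand, the datum $\sum_{n\ge3}2^{-3n}v(x-2^n)$ is $O(|x|^{-3})$ together with all its derivatives. It does not satisfy \eqref{M}, because $v\ne\mu*v$. So (b)--(e) all fail for it.
\end{example}

\begin{example}
\label{ex:2}
The limit in (d) can be correct at one time without \eqref{prof} being true. Given $h\in\C$ and $n\ge1$, choose a smooth function $\alpha(r)$, equal to $\pi$ near $r=0$ and to $0$ for $r\ge1$, with $|r\alpha'(r)|\le1/n$. The field
\[
\varrho_{h,n}(y)=\nabla^\perp\bigl(y^\perp\cdot(e^{i\alpha(|y|)}h)\bigr)-h
\]
is smooth, divergence-free and supported in $\overline B_1$. It equals $-2h$ near $0$, and $\bigl||h+\varrho_{h,n}|-|h|\bigr|\le|h|/n$. Pick a divergence-free $v\in C_c^\infty$ with $z(1;v)\neq0$, which is possible by Theorem~\ref{th:gen} and density. Starting from $u_0^{n_0}=v$, define for $n>n_0$
\[
h_n=\tfrac1\pi\,\overline{z(1;u_0^{n-1})},\qquad
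u_0^n(x)=u_0^{n-1}(x)-2^{-3n}\varrho_{h_n,n}\bigl(n(x-2^n)\bigr).
\]
We have $|h_n|\le\|u_0^{n-1}\|_2^2$ and $|\varrho_{h,n}|\le3|h|$. If $n_0$ is large, it follows by induction that $(h_n)$ is bounded and that $u_0^n$ converges in $L^2_\sigma$ to a datum $u_0$ close to $v$. Then $h_n\to h=\overline{z(1;u_0)}/\pi\neq0$. Moreover $[u_0]<\infty$, and $[e^\Delta u_0]=0$ because the $n$-th correction has $L^1$ norm $O(n^{-2}2^{-3n})$. By \eqref{BV},
\[
u(x,1)-u_0(x)=\nabla H(x,1)-u_0(x)+o(|x|^{-3}).
\]
On $B(2^n,1/n)$, the product of this field by $|x|^3$ is $h_n+\varrho_{h_n,n}(n(x-2^n))+o(1)$. Therefore $|x|^3|u(x,1)-u_0(x)|\to|h|=L(1)$. But near the points $2^n$ the vector tends to $-h$, whereas \eqref{prof} would give $h$.
\end{example}

\begin{example}
\label{ex:3}
Let $u_0(x)=\operatorname{sign}(\sin|x|^2)\,x^\perp/|x|^4$ for $|x|\ge1$, and $u_0=0$ on $B_1$. Then $u_0=\nabla^\perp\psi$, where $\psi$ is radial and bounded, and
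\[
\psi(x)=-\frac12\int_{|x|^2}^\infty\operatorname{sign}(\sin s)\,s^{-2}\dd s=O(|x|^{-4})\qquad\text{for }|x|\ge1.
\]
The flow is circular, so $L\equiv0$ and $u(t)=e^{t\Delta}u_0=\nabla^\perp g_t*\psi=o(|x|^{-3})$. For all $t>0$, $|x|^3|u(x,t)-u_0(x)|\to1$. Thus (e) holds and (d) fails for this discontinuous datum.
\end{example}

\section{Generic persistence of hexagonal structures}

The idea behind Theorem~\ref{th:gen} is that a curve in the plane can be moved off the origin by a small perturbation. We perturb the curve $t\mapsto z(t)$ by adding a widely spread field to the datum. Such a field is small in $L^2$, but need not be small in $X$. Analyticity will carry the conclusion from $L^2_\sigma$ to $X$. Analytic dependence is also used in \cite{Bra09,Top}, and the proof below relies on the familiar device of treating time as a parameter, see \cite{Ang90}.

\begin{lemma}
\label{lem:ana}
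The map $(t,u_0)\mapsto z(t;u_0)$ is real analytic on $(0,\infty)\times L^2_\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal V=H^1\cap L^2_\sigma$ and $\mathcal E=L^2((0,1),\mathcal V)\cap H^1((0,1),\mathcal V')$. This space embeds in $C([0,1],L^2_\sigma)$ and in $L^4(\R^2\times(0,1))$. Hence
\[
\Phi(v,t,u_0)=\bigl(\partial_sv-t\Delta v+t\,\P\nabla\cdot(v\otimes v),\ v(0)-u_0\bigr)
\]
is a continuous polynomial map from $\mathcal E\times(0,\infty)\times L^2_\sigma$ to $L^2((0,1),\mathcal V')\times L^2_\sigma$. For given $(t,u_0)$, its only zero is $v(s)=u(ts)$. Its differential in $v$ is
\[
h\mapsto\bigl(\partial_sh-t\Delta h+t\,\P\nabla\cdot(v\otimes h+h\otimes v),\ h(0)\bigr).
\]
This is an isomorphism. Indeed, it is a small perturbation of the Stokes problem on any time interval where the $L^4_{x,s}$ norm of $v$ is small, and finitely many such intervals cover $[0,1]$. By the analytic implicit function theorem, $v\in\mathcal E$ is analytic in $(t,u_0)$. So is $z=t\int_0^1\!\int(v_1+iv_2)^2$.
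\end{proof}

\begin{lemma}
\label{lem:shift}
There is an absolute constant $C_*$ with the following property. For all $u_0\in L^2_\sigma$ and $c\in\C$, there are data $u_0^\lambda\in L^2_\sigma$, $0<\lambda\le1$, such that $\|u_0^\lambda-u_0\|_2\le C_*|c|^{1/2}$ and
\[
z(t;u_0^\lambda)\to z(t;u_0)+ct\qquad\text{as $\lambda\to0$, uniformly for bounded $t$.}
\]
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty$ with $\|\partial_1\psi\|_2\ne\|\partial_2\psi\|_2$. Rotating a field $v$ by an angle $\alpha$ multiplies $\int(v_1+iv_2)^2$ by $e^{2i\alpha}$. So a suitable multiple $v$ of a rotation of $\nabla^\perp\psi$ satisfies $\int(v_1+iv_2)^2=c$ and $\|v\|_2=C_*|c|^{1/2}$. Both quantities are unchanged if $v$ is replaced by $v^\lambda=\lambda v(\lambda\,\cdot)$.

Let $u^\lambda$ be the solution with datum $u_0^\lambda=u_0+v^\lambda$. The field $h=u^\lambda-u-v^\lambda$ vanishes at $t=0$ and solves
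\[
\partial_th-\Delta h+\P(u^\lambda\cdot\nabla h+h\cdot\nabla u)
=\Delta v^\lambda-\P(u^\lambda\cdot\nabla v^\lambda+v^\lambda\cdot\nabla u).
\]
The $L^2$ norm of the right-hand side is at most $C\lambda(1+\|\nabla u\|_2)$. The energy estimate and Ladyzhenskaya's inequality give
\[
\frac{\rm d}{{\rm d}t}\|h\|_2^2\le C(1+\|\nabla u\|_2^2)\|h\|_2^2+C\lambda^2.
\]
By Gronwall's lemma, $h\to0$ in $C([0,T],L^2)$ for every $T$. Also $v^\lambda\to0$ weakly in $L^2$, and $u([0,T])$ is compact in $L^2$, so the cross terms $\int u_jv_k^\lambda$ tend to $0$ uniformly on $[0,T]$. The result now follows from \eqref{def:z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Let $\mathcal O_n$ be the set of $u_0\in L^2_\sigma$ such that $z(\cdot\,;u_0)$ has no zero in $[1/n,n]$. It is open by Lemma~\ref{lem:ana}. For any $u_0$, the curve $t\mapsto-z(t;u_0)/t$ is of class $C^1$ on $[1/n,n]$, so its image has measure zero in $\C$. Applying Lemma~\ref{lem:shift} with a small $c$ outside this image, we see that $\mathcal O_n$ is dense. Thus $\mathcal G=\bigcap_n\mathcal O_n$ is dense in $L^2_\sigma$, and $\mathcal G\cap X$ is a $G_\delta$ subset of $X$. It remains to show that $X\setminus\mathcal G$ is meagre in $X$.

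We claim that $L^2_\sigma\setminus\mathcal G$ is covered by countably many sets of the form
\[
Z=\bigl\{u_0\in\mathcal B\colon z(\tau(u_0);u_0)=0\bigr\},
\]
where $\mathcal B$ is an open ball of $L^2_\sigma$ and $\tau\colon\mathcal B\to(0,\infty)$ is analytic. The data with $z(\cdot\,;u_0)\equiv0$ are covered by taking $\tau\equiv1$. For any other $u_0\notin\mathcal G$, the function $z(\cdot\,;u_0)$ has a zero $t_0>0$ of some finite order $k+1$. Then $(t_0,u_0)$ belongs to $\{\eta=0,\ \partial_t\eta\ne0\}$, where $\eta$ is the real or the imaginary part of $\partial_t^kz$. There are countably many such sets. Each is locally the graph of an analytic function $\tau$ over a ball, by the implicit function theorem, and is covered by countably many of these graphs, by separability. This proves the claim.

The set $Z\cap X$ is relatively closed in the open subset $\mathcal B\cap X$ of $X$. Suppose it has an interior point $u_*$, for the topology of $X$. On the segment joining $u_*$ to any point of $\mathcal B\cap X$, the analytic function $u_0\mapsto z(\tau(u_0);u_0)$ vanishes near $u_*$, hence identically. So this function vanishes on $\mathcal B\cap X$, and by density on $\mathcal B$. This contradicts $\mathcal B\cap\mathcal G\ne\emptyset$. Therefore $Z\cap X$ is nowhere dense in $X$, and Baire's theorem completes the proof.
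\end{proof}

\begin{remark}
In the study of large times in \cite{Bra}, a flow is called generic when $\liminf_{t\to\infty}L(t)>0$. This is a different property, and in $L^2_\sigma$ it holds only on a meagre set. Indeed, the data such that $L(T)<1/n$ for some $T>n$ form an open set. This set is dense, by Lemma~\ref{lem:shift} with $c=-z(T)/T$, which tends to $0$ as $T\to\infty$.
\end{remark}

\section{Proof of Proposition~\ref{prop:dec}}
\label{sec:pro}

We treat the two cases of \eqref{hyp} together. Let $\theta=0$ in the first case and $\theta=1$ in the second, and put
\begin{equation}
\label{def:f}
f=u_0-e^\Delta u_0-\theta N(1),\qquad\text{so that}\qquad[f]<\infty.
\end{equation}
We need two lemmas. The first one estimates the heat flow of $f$. The bound $f=O(|x|^{-3})$ would not be enough for this: we also use cancellations that come from \eqref{def:f}.

\begin{lemma}
\label{lem:f}
There is $R_0\ge1$ such that, for $m=0,1,2$ and all $\tau>0$,
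\begin{align}
\label{f1}
\|\nabla^me^{\tau\Delta}f\|_\infty&\le C\tau^{-(3+m)/2},\\
\label{f2}
|\nabla^me^{\tau\Delta}f(x)|&\le C\tau^{-m/2}(|x|+\sqrt\tau)^{-3}\qquad\text{for }|x|\ge R_0.
\end{align}
\end{lemma}

\begin{proof}
For a Schwartz function $\phi$, we have $\|\phi-e^\Delta\phi\|_2\le\|\Delta\phi\|_2$. Together with \eqref{Ftest}, this gives
\[
\Bigl|\int f\phi\Bigr|\le\|u_0\|_2\|\Delta\phi\|_2+C\|u_0\|_2^2\bigl\||\xi|\widehat\phi\bigr\|_1.
\]
The two norms of $\phi$ scale in the same way. So, for all $x_0\in\R^2$ and $\rho>0$,
\begin{equation}
\label{ftest}
\Bigl|\int f(y)\,\phi\Bigl(\frac{y-x_0}\rho\Bigr)\dd y\Bigr|\le\frac C\rho\Bigl(\|\Delta\phi\|_2+\bigl\||\xi|\widehat\phi\bigr\|_1\Bigr).
\end{equation}
Taking $\phi=\nabla^mg_1$ and $\rho=\sqrt\tau$ yields \eqref{f1}, and hence \eqref{f2} when $\sqrt\tau\ge|x|$.

Let now $\sqrt\tau<R=|x|$, and split $f=\chi(\cdot/R)f+(1-\chi(\cdot/R))f$. For large $R$ the second part is bounded by $CR^{-3}$, so it contributes at most $C\tau^{-m/2}R^{-3}$ to $|\nabla^me^{\tau\Delta}f(x)|$. The first part contributes
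\[
R^{-2-m}\int f(y)\phi(y/R)\dd y,\qquad\text{with }\phi(y)=\chi(y)\,(\nabla^mg_{\tau/R^2})(x/R-y).
\]
On the support of $\chi$ we have $|x/R-y|\ge3/4$, so all derivatives of $\phi$ are bounded independently of $x$ and $\tau$. By \eqref{ftest}, this contribution is at most $CR^{-3-m}\le C\tau^{-m/2}R^{-3}$.
\end{proof}

The second lemma concerns a scalar inequality on the group $G=\R^2\times\T$, where $\T=\R/\mathbb Z$ is identified with $(0,1]$. We denote by $\star$ the convolution on $G$ and set
\[
K_0(x,\tau)=(|x|+\sqrt\tau)^{-3}\,\mathbf 1_{|x|\le1},\qquad K_1(x,\tau)=|x|^{-1}\,\mathbf 1_{|x|>1}.
\]

\begin{lemma}
\label{lem:eps}
Let $U\in L^2(G)\cap L^4(G)$ be nonnegative, and assume that for some $A>0$
\begin{equation}
\label{ineq}
U\le A\bigl(|x|^{-1}+K_0\star U^2+K_1\star U^2\bigr)\qquad\text{a.e. on }\{|x|\ge R_0\}\times\T.
\end{equation}
Then there is $R_1$ such that $U\le C|x|^{-1}$ a.e. on $\{|x|\ge R_1\}\times\T$.
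\end{lemma}

\begin{proof}
We first show that $U$ tends to zero at infinity, by a gain of integrability of Brezis--Kato type \cite{BreK79}. Observe that
\begin{gather*}
K_0\in L^{4/3,\infty}\cap L^r\ \ (1\le r<\tfrac43),\qquad |x|K_0\in L^r\ \ (1\le r<2),\\
K_1\in L^r\ \ (2<r\le\infty).
\end{gather*}
For $R\ge R_0$ let $\eta(x)=\min\{1,(|x|-R)_+\}$. Since $\eta(x)\le\eta(y)+|x-y|$, \eqref{ineq} implies $\eta U\le h+\mathcal T(\eta U)$, where
\[
\mathcal Tv=A\,K_0\star(\mathbf 1_{|x|>R}\,Uv),\qquad
h=A\bigl(\eta|x|^{-1}+(|x|K_0)\star U^2+K_1\star U^2\bigr).
\]
As $U^2\in L^1\cap L^2$, Young's inequality gives $h\in L^4\cap L^{10}$. By the weak Young inequality and H\"older's inequality, the norm of $\mathcal T$ on $L^4$ and on $L^{10}$ is at most $C\|\mathbf 1_{|x|>R}U\|_4$. We choose $R$ so that this is at most $1/2$. The operator $\mathcal T$ is positive, hence $\eta U\le\sum_{j<n}\mathcal T^jh+\mathcal T^n(\eta U)$ for all $n$. The last term tends to $0$ in $L^4$. Thus $\eta U\le\sum_{j\ge0}\mathcal T^jh\in L^{10}$. It follows that
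\[
K_0\star U^2(x,t)\le\|K_0\|_{5/4}\,\|U\|^2_{L^{10}(B(x,1)\times\T)}\to0\qquad\text{as }|x|\to\infty.
\]
Also $K_1\star U^2$, which does not depend on $t$, tends to $0$ by dominated convergence. By \eqref{ineq}, $U\to0$ as $|x|\to\infty$, essentially uniformly in $t$.

We now obtain the rate from a weighted supremum, as is usual in $\epsilon$-regularity arguments. Let $0<\epsilon<1$, and let $D=B(x_0,R)$ with $|x_0|=2R$. If $R$ is large enough, then $U\le\epsilon$ a.e. on $D\times\T$ and $\|U\|_{L^2(D\times\T)}\le\epsilon$. Put
\[
d(x)=R-|x-x_0|,\qquad M=1+\esssup_{D\times\T}\,d\,U<\infty.
\]
Let $x\in D$ with $d=d(x)\ge2$. On $B(x,d/2)\times\T$ we have $U\le\min\{\epsilon,2M/d\}$. Therefore
\[
K_0\star U^2(x,t)\le2\|K_0\|_1\,\epsilon M/d.
\]
Next let $\rho=\epsilon d/(2M)\le d/2$. We split $K_1\star U^2$ according to whether $|x-y|<\rho$, $\rho\le|x-y|<d/2$ or $|x-y|\ge d/2$. This gives
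\[
K_1\star U^2(x,t)\le2\pi\rho\,\frac{4M^2}{d^2}+\frac{\epsilon^2}\rho+\frac{2\|U\|_2^2}d
=\frac{(4\pi+2)\epsilon M+2\|U\|_2^2}d.
\]
Moreover $|x|^{-1}\le1/d$. At the points where $d<2$, we simply have $d\,U\le2$. So \eqref{ineq} yields $M\le C_1+C_1\epsilon M$, with $C_1\ge1$ independent of $\epsilon$ and $x_0$. Choosing $\epsilon=1/(2C_1)$, we get $M\le2C_1$. Thus $U\le4C_1/R$ a.e. on $B(x_0,R/2)\times\T$, for all $x_0$ of large enough modulus.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
In this proof $t\in(0,1]$, all constants are independent of $t$, and $w$ denotes the $1$-periodic extension in time of the restriction of $u\otimes u$ to $(0,1]$.

\smallskip
\emph{Step 1: a representation formula.} Iterating $u_0=e^\Delta u_0+f+\theta N(1)$ and inserting the result in \eqref{NSI}, we get
\[
u(t)=e^{(t+n)\Delta}u_0+\sum_{k=0}^{n-1}e^{(t+k)\Delta}\bigl(f+\theta N(1)\bigr)+N(t).
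\]
The change of variable $\tau=t+k+1-s$ shows that
\[
e^{(t+k)\Delta}N(1)=-\int_{t+k}^{t+k+1}F(\tau)*w(t-\tau)\dd\tau.
\]
We have $\|e^{n\Delta}u_0\|_\infty\to0$ and, by \eqref{Fbound},
\begin{equation}
\label{Fw}
\|\nabla^mF(\tau)*w(s)\|_\infty\le C\tau^{-(3+m)/2}.
\end{equation}
Using also \eqref{f1}, we can let $n\to\infty$ and obtain
\begin{equation}
\label{repr}
u(t)=\sum_{k\ge0}e^{(t+k)\Delta}f-\int_0^tF(\tau)*w(t-\tau)\dd\tau-\theta\int_t^\infty F(\tau)*w(t-\tau)\dd\tau.
\end{equation}

\emph{Step 2: decay of $u$.} By \eqref{f2}, the series in \eqref{repr} is bounded by $C|x|^{-1}$ for $|x|\ge R_0$. By \eqref{Fbound},
\[
\sum_{k\ge0}|F(x,\tau+k)|\le C(K_0+K_1)(x,\tau),\qquad0<\tau\le1.
\]
So $U=|u|$, viewed as a function on $G$, satisfies \eqref{ineq}. It belongs to $L^2(G)\cap L^4(G)$. Lemma~\ref{lem:eps} and the continuity of $u$ for $t>0$ give
\begin{equation}
\label{udec}
|u(x,t)|\le C|x|^{-1}\qquad\text{for all }|x|\ge R_1,\ 0<t\le1.
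\end{equation}

\emph{Step 3: the decomposition.} For $\tau\ge1$, let
\[
\beta(\tau)=e^{(t+\lfloor\tau\rfloor)\Delta}f-\theta F(\tau)*w(t-\tau),
\]
and define
\[
b(t)=\int_1^\infty\beta(\tau)\dd\tau,\qquad a=u-b.
\]
Note that $\tau/2\le t+\lfloor\tau\rfloor\le2\tau$. By \eqref{f1} and \eqref{Fw}, $b(t)$ is of class $C^2$, so $a(t)$ is continuous. By \eqref{repr}, almost everywhere,
\begin{equation}
\label{abound}
|a(t)|\le|e^{t\Delta}f|+\int_0^1|F(\tau)*w(t-\tau)|\dd\tau.
\end{equation}

Let $\gamma\in\{0,1/2\}$. Suppose that, for all $s$ and all large $R=|x|$,
\begin{equation}
\label{Pg}
|w(x-y,s)-w(x,s)|\le CR^{-2-\gamma}(1+|y|^\gamma)\qquad\text{for }|y|\le R/4.
\end{equation}
Since $\nabla^mF(\tau)$ has mean zero,
\[
\nabla^mF(\tau)*w(s)(x)=\int\nabla^mF(y,\tau):\bigl(w(x-y,s)-w(x,s)\bigr)\dd y.
\]
For $|y|\le R/4$ we use \eqref{Fbound} and \eqref{Pg}. For $|y|>R/4$ we use \eqref{Fbound}, $\|w(s)\|_1\le C$ and $|w(x,s)|\le CR^{-2}$. We find, for $m=0,1,2$ and all $\tau>0$,
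\begin{align*}
|\nabla^mF(\tau)*w(s)(x)|&\le CR^{-2-\gamma}\tau^{-(1+m)/2}(1+\tau^{\gamma/2})+CR^{-2}(R+\sqrt\tau)^{-1-m}\\
&\le CR^{-2-\gamma}\tau^{-(1+m)/2}(1+\tau^{\gamma/2}).
\end{align*}
We combine this with \eqref{f2}, \eqref{Fw} and \eqref{abound}. All points of $\overline B(x,R/4)$ have modulus comparable to $R$. So, on this disc, for large $R$ and $\tau\ge1$,
\begin{equation}
\label{boot}
|a|\le CR^{-2-\gamma},\qquad|\nabla^m\beta(\tau)|\le C\tau^{-m/2}\omega_\gamma(\tau)\quad(m=0,1,2),
\end{equation}
where $\omega_\gamma(\tau)=\min\{R^{-2-\gamma}\tau^{(\gamma-1)/2},\tau^{-3/2}\}$.

For $\sigma=m+\nu$, with $m\in\{0,1\}$ and $0\le\nu<1$, denote by $|\cdot|_\sigma$ the H\"older seminorm of order $\nu$ of the $m$-th derivatives on $\overline B(x,R/4)$, or their supremum if $\nu=0$. Interpolating in \eqref{boot} gives $|\beta(\tau)|_\sigma\le C\tau^{-\sigma/2}\omega_\gamma(\tau)$. We integrate in $\tau$, splitting the integral at $\tau=R^2$, and conclude that \eqref{Pg} implies
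\begin{equation}
\label{bsig}
|b(t)|_\sigma\le C_\sigma R^{-1-\sigma}\qquad\text{for }0\le\sigma<1+\gamma.
\end{equation}

\emph{Step 4: bootstrap.} By \eqref{udec}, \eqref{Pg} holds with $\gamma=0$. Then \eqref{boot}, and \eqref{bsig} with $\sigma=1/2$, give
\[
|u(x-y,t)-u(x,t)|\le CR^{-2}+CR^{-3/2}|y|^{1/2}\qquad\text{for }|y|\le R/4.
\]
Together with \eqref{udec}, this proves \eqref{Pg} with $\gamma=1/2$. Now \eqref{boot} gives \eqref{dec-a}. Moreover, \eqref{bsig} with $\sigma=0$, $1$ and $5/4$ shows that $b_{x,t}$ is bounded in $C^{1,1/4}(\overline B_{1/4})$, uniformly in $t$ and in large $|x|$. Finally,
\[
\|b_{x,t}\|_{L^2(B_{1/4})}=\|b(t)\|_{L^2(B(x,R/4))}\le\|u(t)\|_{L^2(|y|\ge R/2)}+CR^{-3/2}.
\]
This tends to $0$ uniformly in $t$, because $u([0,1])$ is compact in $L^2$. The embedding of $C^{1,1/4}(\overline B_{1/4})$ in $C^{1,1/8}(\overline B_{1/4})$ is compact, and \eqref{dec-b} follows.
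\end{proof}

\end{document}
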